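\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Rp}{{\R_+^*}}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathfrak L}
\newcommand{\FC}{\mathcal{FC}}

\begin{document}

\title[Essential self-adjointness in gamma analysis]{A short proof of essential self-adjointness\\ in gamma analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The gamma measure on the cone of discrete Radon measures on $\R^d$ carries an intrinsic, an extrinsic and a full Laplace operator, defined with a mass-dependent coefficient $c(s)$. Hagedorn, Kondratiev, Lytvynov and Vershik proved that these operators are essentially self-adjoint on cylinder functions, assuming for the full operator that $c(s)=a_1s+a_2s^2+a_3s^3$. We give a short, elementary proof of their theorem. It applies to every measurable, locally bounded $c\ge0$, and so also settles the case $c\equiv1$, which they left open.
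\end{abstract}

\maketitle

\section{Introduction}

A system with infinitely many components is often described by a probability measure on an infinite dimensional space, and its equilibrium dynamics by a Laplace-type operator in the corresponding $L^2$-space. As a rule, this operator is known explicitly only on a set of test functions. One then has to ask whether it is essentially self-adjoint there. For the Poisson measure on a configuration space, the question was studied by Albeverio, Kondratiev and R\"ockner \cite{AKR}.

The gamma measure $\mathcal G$, see \cite{TsVY}, lives on the cone $\K(\R^d)$ of discrete Radon measures $\eta=\sum_is_i\delta_{x_i}$. Here one can differentiate both in the positions $x_i$ and in the masses $s_i$. In \cite{HKLV}, Hagedorn, Kondratiev, Lytvynov and Vershik constructed the corresponding operators $L^{\mathrm{int}}$ and $L^{\mathrm{ext}}$, the first of which contains a coefficient $c(s)\ge0$, and their sum $L^\M$. Their main result \cite[Theorem~5.1]{HKLV} is that all three are essentially self-adjoint on smooth cylinder functions, provided that, in the case of $L^\M$,
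\begin{equation}\label{cubic}
c(s)=a_1s+a_2s^2+a_3s^3,\qquad a_i\ge0,\quad \max_i a_i>0.
\end{equation}
Their proof extends the operator to polynomials and identifies it, through multiple stochastic integrals, with the second quantization of a one-particle operator. The domain of the latter is enlarged by cut-offs and the Banach--Saks theorem. After a Fourier transform, all its powers are estimated in order to apply Nussbaum's theorem, and this is where \eqref{cubic} is needed. The case $c\equiv1$ was posed as an open problem.

In \cite{KLV}, essential self-adjointness was proved for a class of measure-valued L\'evy processes, for an operator under which the motion of an atom does not depend on its mass. Recently, Dello Schiavo and Sodini \cite{DSS} treated constant $c$ over a closed manifold of dimension at least two. They use a different space of test functions, which they show to be invariant under the semigroup by comparison arguments and an analysis of the flux at $s=0$. They note that the case of $\R^d$ remains open.

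In this paper, we prove the theorem of \cite{HKLV} without condition \eqref{cubic}. We show directly that a vector $U$ orthogonal to the range of $1-L$ is zero. The scalar product of $U$ with the Poisson exponential $e_f$ is a function of $f$ that is bounded on balls, yet grows like $e^t$ along the one-particle contraction semigroup. So it vanishes. The one-particle problem is solved by differentiating $e^{-s}v(s)^2$ twice, where $v$ solves an ordinary differential equation, and only the sign of $c$ matters. We need no stochastic integrals, no theorem on second quantization, no approximation by cut-offs and no estimates of powers or of heat kernels.

The ingredients have a history. The reduction to one particle and the Fourier transform in $x$ are taken from \cite{HKLV}. The idea of moving Poisson exponentials by the one-particle semigroup appears in \cite{Surgailis,AKR,DSSuzuki,DSS}. The function $f\mapsto(U,e_f)$ is a standard transform of Poisson white noise analysis \cite{IK}, and its power series, which we derive on the spot, is the Fock expansion of $U$. Our treatment of the ordinary differential equation is a limit-point argument of classical type, compare \cite{Hartman,Kurss} and, for diffusion operators, \cite{Eberle}. What is new is that these ideas give a short direct proof, valid for all $c$.

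The paper has three further sections. Section~\ref{sec:gamma} recalls the Poisson description of $\mathcal G$. In Section~\ref{sec:forms}, we define the operators and check that they are symmetric and non-positive. Section~\ref{sec:esa} contains the theorem and its proof.

\section{Gamma measure and Poisson exponentials}\label{sec:gamma}

Let $X=\R^d$, $d\in\N$, let $\Rp=(0,\infty)$, and write $z=(x,s)$ for a point of $\hat X=X\times\Rp$. We set
\[
d\lambda(s)=s^{-1}e^{-s}\,ds,\qquad d\varkappa(x,s)=dx\,d\lambda(s),\qquad \HH=L^2(\hat X,\varkappa).
\]
Functions are real unless stated otherwise. Let $\mathcal B_0$ be the space of bounded Borel functions with compact support in $\hat X$, let $\D=C_0^\infty(\hat X)$, and let
\[
\D_-=\{f\in\D\mid -1<f\le0\}.
\]

We identify a locally finite set $\gamma\subset\hat X$ with its counting measure and write $\la f,\gamma\ra=\sum_{z\in\gamma}f(z)$. The space $\Gamma(\hat X)$ of such sets has the usual $\sigma$-algebra, generated by the maps $\la\varphi,\cdot\ra$ with $0\le\varphi\in\D$. Let $\pi$ be the Poisson measure on $\Gamma(\hat X)$ with intensity $\varkappa$. Thus, for compact $\Lambda\subset\hat X$, the number $N_\Lambda=|\gamma\cap\Lambda|$ is Poisson distributed with mean $\varkappa(\Lambda)$, and given $N_\Lambda$, the points in $\Lambda$ are independent with law proportional to $\varkappa$. In particular, $C^{N_\Lambda}\in L^2(\pi)$ for every $C>0$. The Mecke identity \cite[Theorem~4.1]{LP} states that
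\begin{equation}\label{Mecke}
\int d\pi(\gamma)\sum_{z\in\gamma}\Phi(\gamma-\delta_z,z)=\int d\pi(\gamma)\int d\varkappa(z)\,\Phi(\gamma,z)
\end{equation}
for every $\Phi$ that is integrable with respect to $\pi\otimes\varkappa$.

The gamma measure $\mathcal G$ is the image of $\pi$ under the map
\[
\gamma\mapsto\eta=\sum_{(x,s)\in\gamma}s\,\delta_x\in\K(X).
\]
Up to a null set, this map is an isomorphism of probability spaces \cite[Theorem~6.2]{HKPR}. We therefore identify $L^2(\K(X),\mathcal G)$ with $L^2(\pi)$. The test functions of \cite{HKLV}, denoted there by $\mathcal{FC}_b^\infty(\mathcal D(\hat X),\K(X))$, are then the functions
\begin{equation}\label{cyl}
F(\gamma)=g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_N,\gamma\ra),\qquad g\in C_b^\infty(\R^N),\ \varphi_i\in\D,\ N\in\N.
\end{equation}
We denote this space by $\FC$. The Poisson exponential of $f\in\mathcal B_0$ is
\[
e_f(\gamma)=\exp\Big(-\int f\,d\varkappa\Big)\prod_{z\in\gamma}(1+f(z)).
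\]
The following facts are standard.

\begin{lemma}\label{lem:exp}
{\rm(i)} For $f,h\in\mathcal B_0$, we have $(e_f,e_h)_{L^2(\pi)}=\exp (f,h)_\HH$.

{\rm(ii)} The functions $e_f$, $f\in\D_-$, belong to $\FC$ and span a dense subspace of $L^2(\pi)$.
\end{lemma}

\begin{proof}
Conditioning on the number of points in the support of $k\in\mathcal B_0$ gives $\int\prod_{z\in\gamma}(1+k(z))\,d\pi(\gamma)=\exp\int k\,d\varkappa$. With $k=f+h+fh$, this is (i).

Up to constant factors, the functions in (ii) are the functions $e^{-\la\varphi,\cdot\ra}$ with $0\le\varphi\in\D$, where $\varphi=-\log(1+f)$. They have the form \eqref{cyl}, since $e^{-t}$, $t\ge0$, extends to an element of $C_b^\infty(\R)$. They are bounded, include $1$, are closed under products and generate the $\sigma$-algebra. So their span is dense by the monotone class theorem.
\end{proof}

\section{Dirichlet forms and their generators}\label{sec:forms}

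Let $c:\Rp\to[0,\infty)$ be measurable and locally bounded. The operators of \cite{HKLV} act on $F\in\FC$ by
\begin{gather*}
(L^{\mathrm{int}}F)(\eta)=\int_X d\eta(x)\,\frac{c(s(x))}{s(x)^2}\,(\Delta_x^XF)(\eta),\qquad
(L^{\mathrm{ext}}F)(\eta)=\int_X d\eta(x)\,(\Delta_x^\Rp F)(\eta),\\
L^\M=L^{\mathrm{int}}+L^{\mathrm{ext}}.
\end{gather*}
Here $s(x)=\eta(\{x\})$, the symbol $\Delta_x^X$ is the Laplacian in the position of the atom at $x$, and $\Delta_x^\Rp$ is $\partial_s^2-\partial_s$ in its mass.

To treat the three cases together, we introduce the one-particle operator
\begin{equation}\label{one}
\LL=\frac{c(s)}s\,\Delta_x+\varepsilon s(\partial_s^2-\partial_s),\qquad\varepsilon\in\{0,1\}.
\end{equation}
For $F$ as in \eqref{cyl}, let $F_\gamma(z)=F(\gamma+\delta_z)$. This is a smooth function on $\hat X$, and $F_\gamma-F(\gamma)\in\D$. We set
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{z\in\gamma}(\LL F_{\gamma-\delta_z})(z).
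\end{equation}
Then $L=L^{\mathrm{int}}$ if $\varepsilon=0$, $L=L^\M$ if $\varepsilon=1$, and $L=L^{\mathrm{ext}}$ if $\varepsilon=1$ and $c=0$.

\begin{proposition}\label{prop:sym}
The operators $(\LL,\D)$ in $\HH$ and $(L,\FC)$ in $L^2(\pi)$ are densely defined, symmetric and non-positive. Moreover, $\int\LL\varphi\,d\varkappa=0$ for all $\varphi\in\D$.
\end{proposition}

\begin{proof}
For $\varphi\in\D$ we have $\LL\varphi\in\mathcal B_0$, and for $\psi\in C^\infty(\hat X)$ integration by parts gives
\[
-\int(\LL\varphi)\psi\,d\varkappa=\mathfrak E(\varphi,\psi):=\int\Big(\frac{c(s)}s\,\nabla_x\varphi\cdot\nabla_x\psi+\varepsilon s\,\partial_s\varphi\,\partial_s\psi\Big)d\varkappa.
\]
This proves the claims about $\LL$; for the last one, take $\psi=1$.

Let $F,G\in\FC$. By the chain rule, $\LL F_\gamma(z)$ is bounded uniformly in $(\gamma,z)$ and vanishes for $z$ outside a fixed compact set $\Lambda$. Hence $|LF|\le CN_\Lambda\in L^2(\pi)$, and \eqref{Mecke} yields
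\begin{equation}\label{form}
-(LF,G)=-\int d\pi(\gamma)\int(\LL F_\gamma)\,G_\gamma\,d\varkappa=\int\mathfrak E(F_\gamma,G_\gamma)\,d\pi(\gamma).
\end{equation}
The right hand side is symmetric and non-negative definite. The space $\FC$ is dense by Lemma~\ref{lem:exp}, so the symmetry also shows that $LF=0$ a.e.\ whenever $F=0$ a.e.
\end{proof}

The closures of the forms \eqref{form} are the Dirichlet forms studied in \cite{HKLV}.

\section{Essential self-adjointness}\label{sec:esa}

We use the range criterion \cite[Theorem~X.26]{RS}: a densely defined, symmetric, non-positive operator $B$ is essentially self-adjoint if and only if the range of $1-B$ is dense.

\begin{theorem}\label{thm}
Let $c:\Rp\to[0,\infty)$ be measurable and locally bounded. Then, for $\sharp=\mathrm{int},\mathrm{ext},\M$, the operator $(L^\sharp,\FC)$ is essentially self-adjoint in $L^2(\K(X),\mathcal G)$.
\end{theorem}

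\begin{proof}
Let $L$ be as in \eqref{L}, and let $U\in L^2(\pi)$ be orthogonal to $(1-L)\FC$. Put
\[
S(f)=(U,e_f),\qquad f\in\mathcal B_0.
\]
By the range criterion and Lemma~\ref{lem:exp}(ii), it is enough to show that $S$ vanishes on $\D$.

\smallskip
\emph{Step 1: $S$ extends to $\HH$.} By Lemma~\ref{lem:exp}(i), the vectors $(f^{\otimes n}/\sqrt{n!}\,)_{n\ge0}$ in $\bigoplus_{n\ge0}\HH^{\otimes n}$ have the same scalar products as the functions $e_f$. So the two families have isometric linear spans, and the Riesz representation theorem gives $u_n\in\HH^{\otimes n}$ with $\|u_n\|\le\|U\|$ and
\[
S(f)=\sum_{n=0}^\infty\frac{(u_n,f^{\otimes n})}{\sqrt{n!}}\,.
\]
For $\|f\|_\HH\le r$, even with complex $f$, the $n$-th term is bounded by $\|U\|r^n/\sqrt{n!}$, and the norm of its derivative by $\|U\|nr^{n-1}/\sqrt{n!}$. Hence the series defines a $C^1$ function $S$ on $\HH$ that is bounded on balls, and both $S$ and $S'$ are entire along every line.

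\smallskip
\emph{Step 2: $S$ satisfies}
\begin{equation}\label{eqS}
S'(f)\LL f=S(f),\qquad f\in\D.
\end{equation}
First let $f\in\D_-$. Since $e_f(\gamma+\delta_z)=(1+f(z))e_f(\gamma)$ and $\int\LL f\,d\varkappa=0$, formula \eqref{L} and the product rule give
\[
(Le_f)(\gamma)=\sum_{z\in\gamma}(\LL f)(z)\,e_f(\gamma-\delta_z)=\frac d{dt}\Big|_{t=0}e_{f+t\LL f}(\gamma).
\]
For $|t|\le1$, the $t$-derivative of $e_{f+t\LL f}$ is bounded by $C^{1+N_\Lambda}\in L^2(\pi)$, where $\Lambda=\operatorname{supp}f$. So we may differentiate under the integral sign, and
\[
S'(f)\LL f=(U,Le_f)=(U,e_f)=S(f).
\]
Now let $f\in\D$ be arbitrary. Choose $h\in\D_-$ equal to $-1/2$ on $\operatorname{supp}f$, and put $h_t=(1-t)h+tf$. For small $t\ge0$ we have $h_t\in\D_-$, so the entire function $t\mapsto S'(h_t)\LL h_t-S(h_t)$ vanishes on an interval. It therefore vanishes at $t=1$, which is \eqref{eqS}.

\smallskip
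\emph{Step 3: $S$ vanishes.} By Lemma~\ref{lem:one} below, the closure $A$ of $(\LL,\D)$ is self-adjoint, and it is non-positive. Since $S$ is $C^1$, identity \eqref{eqS} passes to the closure: $S'(f)Af=S(f)$ for all $f\in D(A)$. Take $f\in\D$ and put $f_t=e^{tA}f\in D(A)$, $t\ge0$. Then
\[
\frac d{dt}S(f_t)=S'(f_t)Af_t=S(f_t),\qquad\text{so}\qquad S(f_t)=e^tS(f).
\]
But $\|f_t\|_\HH\le\|f\|_\HH$, and $S$ is bounded on balls. Hence $S(f)=0$.
\end{proof}

\begin{lemma}\label{lem:one}
The operator $(\LL,\D)$ in \eqref{one} is essentially self-adjoint in $\HH$.
\end{lemma}

\begin{proof}
Let $u\in\HH$ be orthogonal to $(1-\LL)\D$, and let $\hat u(\xi,s)$ be its Fourier--Plancherel transform in $x$. For $\psi\in C_0^\infty(\Rp)$, consider the two elements of $L^2(X,dx)$
\[
a=\int u(\cdot,s)\big(\psi-\varepsilon s(\psi''-\psi')\big)\,d\lambda(s),\qquad
b=\int u(\cdot,s)\,\frac{c(s)}s\,\psi\,d\lambda(s).
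\]
Testing $u$ with functions $\phi(x)\psi(s)$, $\phi\in C_0^\infty(X)$, shows that $a=\Delta b$ as distributions. Thus $\hat a+|\xi|^2\hat b=0$ for a.e.\ $\xi$, that is,
\begin{equation}\label{weak}
\int_0^\infty\hat u(\xi,s)\big(qe^{-s}\psi-\varepsilon(e^{-s}\psi')'\big)\,ds=0,\qquad q(s):=\frac1s+\frac{c(s)}{s^2}\,|\xi|^2>0.
\end{equation}
For each $k\in\N$, the functions $\psi$ supported in $[1/k,k]$ form a separable space in the $C^2$ norm. Hence, for a.e.\ $\xi$, the function $\hat u(\xi,\cdot)$ is $\lambda$-square integrable and satisfies \eqref{weak} for all $\psi$ at once. Fix such a $\xi$, and let $v$ be the real or the imaginary part of $\hat u(\xi,\cdot)$. Then
\[
\varepsilon(e^{-s}v')'=qe^{-s}v
\]
as distributions on $\Rp$. By the range criterion, it remains to show that $v=0$.

For $\varepsilon=0$ this is immediate. Let $\varepsilon=1$. As $qv$ is locally integrable, $v$ is $C^1$, $v'$ is locally absolutely continuous, and $v''-v'=qv$ a.e. The function $m=e^{-s}v^2\ge0$ satisfies
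\begin{equation}\label{key}
\int_0^\infty m(s)\,\frac{ds}s=\int v^2\,d\lambda<\infty,\qquad
(e^sm')'=(2vv'-v^2)'=2(v')^2+2qv^2\ge0.
\end{equation}
So $e^sm'$ is nondecreasing. Fix $s_0>0$. If $m'(s_0)\ge0$, then $m\ge m(s_0)$ on $[s_0,\infty)$. If $m'(s_0)\le0$, then $m\ge m(s_0)$ on $(0,s_0]$. Both intervals have infinite measure with respect to $ds/s$, so $m(s_0)=0$. Hence $v=0$.
\end{proof}

\begin{remark}
The coefficient $c$ enters \eqref{key} only through the inequality $q\ge0$. This is why no condition on its behavior at $0$ or $\infty$ is needed.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm} tests $U$ only against $(1-L)e_f$ with $f\in\D_-$. So $L^\sharp$ is already essentially self-adjoint on the linear span of the functions $e^{-\la\varphi,\cdot\ra}$, $0\le\varphi\in\D$.
\end{remark}

\end{document}
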